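\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amscd}
\usepackage[mathscr]{eucal}

\theoremstyle{plain}
\newtheorem*{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem*{definition}{Definition}

\newcommand{\Hi}{\mathscr H}
\newcommand{\Ki}{\mathscr K}
\newcommand{\Ti}{\mathscr T}
\newcommand{\e}{\varepsilon}
\newcommand{\To}{\longrightarrow}

\begin{document}

\title{Lifting to twisted Hilbert spaces, one vector at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, elementary proof of the theorem of Cabello S\'anchez and Garc\'ia that the operators which lift to every twisted Hilbert space form an ideal containing all the Schatten classes. The same argument shows that the ideal contains the Macaev class. Their description of the multipliers that lift through centralizers also receives a direct proof.
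\end{abstract}

\maketitle

\section{The lifting problem}

By a twisted Hilbert space we mean an exact sequence of quasi Banach spaces and operators
\begin{equation}\label{ths}
\begin{CD}
0@>>> \Ki @>\imath>> \Ti @>\pi>> \Hi @>>> 0
\end{CD}
\end{equation}
whose ends are Hilbert spaces. Enflo, Lindenstrauss and Pisier \cite{elp} discovered that such a sequence need not split; see also \cite{kp}. Throughout, scalars are complex, Hilbert spaces are separable and logarithms are to the base $2$.

\begin{definition}[\cite{cg}]
An operator $f$ on $\Hi$ is \emph{liftable} if, whatever the sequence (\ref{ths}), $f=\pi F$ for some operator $F:\Hi\To\Ti$. An operator $g$ on $\Ki$ is \emph{extensible} if, whatever the sequence, $g=G\imath$ for some operator $G:\Ti\To\Ki$.
\end{definition}

Cabello S\'anchez and Garc\'ia proved that these two notions define one ideal, and that it contains the Schatten class $\mathcal S_p$ for every finite $p$ \cite[Lemma 1, Corollary 1 and Proposition 1]{cg}. The first assertion is formal. For the second they invoke \cite[Theorem 5.5(a)]{rmi}, which turns a quasilinear map on $\Hi$ into a centralizer on $\mathcal S_p$ and belongs to a theory of module extensions built on almost summing operators.

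We shall instead lift each $n$-dimensional subspace of $\Hi$ with norm $O(\log 2n)$ and then sum a series. No novelty is claimed for that bound. Estimates of its kind are classically obtained by combining the type inequality of \cite{elp} with Maurey's extension theorem \cite{maurey} and a reduction to few vectors \cite{ft,tj}; compare \cite{cuesta}. What we offer is a way to do without the last two tools: take any linear lifting, correct it at its worst vector, and repeat $n$ times. One of the liftings met on the way is good.

The correction is the step of Kaczmarz's algorithm for linear systems \cite{kacz}, and the use of the unitary invariance of Gaussian vectors goes back to Kwapie\'n \cite{kw} and Maurey. The type inequality is proved below in full. Thus the lifting of $\mathcal S_p$ uses only the open mapping theorem and the Aoki--Rolewicz renorming \cite[Chapter 1]{kpr}; it does not even use the local convexity of $\Ti$.

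\section{The Schatten classes are liftable}

Fix a sequence (\ref{ths}) and identify $\Ki$ with $\ker\pi$. By the Aoki--Rolewicz theorem we may assume that the quasinorm of $\Ti$ satisfies $\|z+w\|^r\le\|z\|^r+\|w\|^r$ for some $0<r\le1$; in particular it is continuous. The Hilbert norms of $\Hi$ and $\Ki$ are written $|\cdot|$, and $\lesssim$ denotes inequality up to a constant depending only on (\ref{ths}).

By the open mapping theorem, $|\cdot|$ and $\|\cdot\|$ are equivalent on $\Ki$, and there is a homogeneous map $B:\Hi\To\Ti$ with $\pi Bx=x$ and $\|Bx\|\lesssim|x|$. The vector $Bx+By-B(x+y)$ lies in $\Ki$, so for some constant $Q$,
\begin{equation}\label{quasi}
|Bx+By-B(x+y)|\le Q(|x|+|y|)\qquad(x,y\in\Hi).
\end{equation}
For a random vector $Z$ put $\|Z\|_{L_2}=(\mathbb E\|Z\|^2)^{1/2}$, and similarly for $|Z|_{L_2}$. We denote by $g_1,g_2,\dots$ independent standard complex Gaussian variables.

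The following inequality, and its proof by halving, are essentially those of \cite{elp}.

\begin{lemma}\label{type}
For all $x_1,\dots,x_N\in\Hi$,
$$
\Big\|\sum_i g_iBx_i\Big\|_{L_2}\lesssim\sigma\log 2N,\qquad\text{where }\ \sigma^2=\sum_i|x_i|^2.
$$
\end{lemma}

\begin{proof}
Adding zeros, assume $N=2^m$. Let $\e_i$ be independent random signs and put
$$
s=\sum_i\e_ix_i,\qquad D=\sum_i\e_iBx_i-Bs\ \in\ \Ki.
$$
We show by induction that $|D|_{L_2}\le\sqrt2\,Qm\sigma$. If $m=0$ then $D=0$. Otherwise, let $s',D',\sigma'$ and $s'',D'',\sigma''$ correspond to the two halves of the family, so that
$$
D=(D'+D'')+\big(Bs'+Bs''-B(s'+s'')\big).
$$
The vectors $D'$ and $D''$ are independent and, being odd in the signs, have mean zero. Hence they are orthogonal in $L_2(\Ki)$, and the induction hypothesis gives $|D'+D''|_{L_2}\le\sqrt2\,Q(m-1)\sigma$. By (\ref{quasi}), the other term has $L_2$ norm at most $Q(\sigma'+\sigma'')\le\sqrt2\,Q\sigma$. This completes the induction.

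Since $\|Bs\|_{L_2}\lesssim\sigma$, we get $\mathbb E\|\sum_i\e_iBx_i\|^2\lesssim(m+1)^2\sum_i|x_i|^2$. Apply this to the vectors $g_ix_i$, for fixed values of the $g_i$, and integrate. As $B(g_ix_i)=g_iBx_i$ and $(\e_ig_i)$ has the law of $(g_i)$, the lemma follows.
\end{proof}

A \emph{section} over a subspace $E\subset\Hi$ is a linear map $L:E\To\Ti$ such that $\pi Lx=x$ for all $x\in E$.

\begin{proposition}\label{section}
Over each $n$-dimensional subspace $E\subset\Hi$ there is a section of norm $\lesssim\log 2n$.
\end{proposition}

\begin{proof}
Take an orthonormal basis $(e_j)$ of $E$ and define a section by $L_0e_j=Be_j$. For $k=1,\dots,n$, choose a unit vector $x_k\in E$ at which $L_{k-1}$ attains its norm, put $v_k=L_{k-1}x_k$, and define the next section by
$$
L_kx_k=Bx_k,\qquad L_k=L_{k-1}\ \text{ on }E\cap x_k^\perp.
$$
Let $X$ be a standard Gaussian vector in $E$, independent of the $g_i$. Its coordinates in any orthonormal basis are independent standard Gaussian variables. Consider
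$$
S_k=L_kX+\sum_{1\le i\le k}g_iv_i+\sum_{k<i\le n}g_iBx_i\qquad(0\le k\le n).
$$
\emph{All the $S_k$ have the same law.} Indeed, write $X=X'+\gamma x_k$ with $X'\perp x_k$. Since $L_{k-1}X'=L_kX'$, we have
$$
S_{k-1}=R+\gamma v_k+g_kBx_k,\qquad S_k=R+g_kv_k+\gamma Bx_k,
$$
with the same $R$, which is independent of the pair $(\gamma,g_k)$. Interchanging $\gamma$ and $g_k$ does not change the law of that pair.

Now $S_0$ is a Gaussian sum of the $2n$ vectors $Be_j,Bx_i$, so $\|S_0\|_{L_2}\lesssim\sqrt n\log2n$ by Lemma~\ref{type}. Put $V=\sum_kg_kv_k$. Both $V+L_nX=S_n$ and $V-L_nX$ have the law of $S_0$, and their average is $V$. Hence $\|V\|_{L_2}\lesssim\sqrt n\log 2n$. By Lemma~\ref{type}, the same bound holds for $W=\sum_kg_kBx_k$. The vectors $v_k-Bx_k$ belong to the Hilbert space $\Ki$, and therefore
$$
\sum_{k=1}^n|v_k-Bx_k|^2=|V-W|_{L_2}^2\lesssim n\log^2 2n.
$$
So $|v_k-Bx_k|\lesssim\log2n$ for some $k$, and then $\|L_{k-1}\|=\|v_k\|\lesssim\log 2n$.
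\end{proof}

\begin{theorem}
Let $0<p<\infty$. Every $f\in\mathcal S_p$ has a lifting $F:\Hi\To\Ti$ with $\|F\|\le C\|f\|_p$, where $C$ depends only on $p$ and on $(\ref{ths})$. Moreover, the liftable operators coincide with the extensible ones and form an ideal of compact operators.
\end{theorem}

\begin{proof}
Let $(s_n)$ be the singular numbers of $f$, and let $f_k$ be the part of its Schmidt expansion with $2^k\le n<2^{k+1}$. Then $f_k$ has rank at most $2^k$ and $\|f_k\|\le s_{2^k}\le2^{-k/p}\|f\|_p$. With $L_k$ the section over the range of $f_k$ given by Proposition~\ref{section},
$$
\|L_kf_k\|\lesssim(k+1)2^{-k/p}\|f\|_p.
$$
The $r$-th powers of these bounds are summable. Hence $F=\sum_{k\ge0}L_kf_k$ converges, $\|F\|\le C\|f\|_p$, and $\pi F=\sum_kf_k=f$.

The last assertion is formal, and we argue much as in \cite{cg}. Liftings can be added, and composed on the right with any operator. If $u$ is unitary, a lifting of $f$ through $u^{-1}\pi$ is a lifting of $uf$ through $\pi$. Since the unitaries span all operators, the liftable operators form an ideal. So do the extensible ones, by the symmetric argument. Neither ideal contains the identity \cite{elp}, so both consist of compact operators \cite{calkin}, and membership depends only on the singular numbers. Finally, every twisted Hilbert space is isomorphic to a Banach space, by a theorem of Kalton \cite[Theorems 4.9 and 4.10]{k}, and it is reflexive because $\Ki$ and $\Hi$ are. Taking Banach space adjoints thus preserves twisted Hilbert spaces and interchanges liftings and extensions. A compact operator and its adjoint have the same singular numbers, so the two ideals agree.
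\end{proof}

The proof also gives the uniform version recorded in \cite{cg}. Let $\phi:\Hi\To\Hi$ be homogeneous, with $|\phi(x+y)-\phi x-\phi y|\le|x|+|y|$, and let $\Ti=\Hi\times\Hi$ be quasinormed by $|y-\phi x|+|x|$. The modulus of concavity is at most $2$ and we can take $Bx=(\phi x,x)$, so all the constants implicit in $\lesssim$, and $r$, are absolute. Writing $F=(L,f)$ we obtain a linear map $L$ with $|\phi(fx)-Lx|\le C_p\|f\|_p|x|$, where $C_p$ depends on $p$ alone.

Longer blocks answer the first question raised in \cite{cg}. Put
$$
n_k=2^{2^k-1},\qquad J_k=\{n:n_k\le n<n_{k+1}\}\qquad(k\ge0),
$$
so that $\log 2n_k=2^k$.

\begin{corollary}
A compact operator is liftable if its singular numbers satisfy $\sum_ns_n^2\log(2n)/n<\infty$. In particular, so is every operator in the Macaev ideal, defined by $\sum_ns_n/n<\infty$.
\end{corollary}

\begin{proof}
By Kalton's theorem we may take $r=1$. Let $fP_k$ be the part of the Schmidt expansion of $f$ indexed by $J_k$, the $P_k$ being mutually orthogonal projections. Take a section $L_k$ over its range with $\|L_k\|\lesssim2^k$. Then
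$$
\sum_k\|L_kfP_kx\|\lesssim\sum_k2^ks_{n_k}|P_kx|\le\Big(\sum_k4^ks_{n_k}^2\Big)^{1/2}|x|.
$$
The last series converges, because for $k\ge1$
$$
\sum_{n_{k-1}<n\le n_k}\frac{s_n^2\log 2n}{n}\ge s_{n_k}^2\,2^{k-1}\,2^{k-2}.
$$
So $x\mapsto\sum_kL_kfP_kx$ lifts $f$. In the Macaev ideal $s_n\log2n\le2\sum_js_j/j$, and the hypothesis follows.
\end{proof}

\section{Multipliers and centralizers}

Halving also proves the other result of \cite{cg}. In this section $1\le p<\infty$, $\|\cdot\|$ is the norm of $\ell_p$, $|\cdot|$ is the pointwise modulus, and $\ell_p^0$ is the space of finitely supported sequences. A \emph{centralizer} is a homogeneous map $\Phi:\ell_p^0\To\ell_p$ such that, for some $C$,
$$
\|\Phi(ax)-a\Phi(x)\|\le C\|a\|_\infty\|x\|\qquad(a\in\ell_\infty,\ x\in\ell_p^0).
$$
Two standard examples \cite{kp,kalcom} are $\Omega(x)=x\log(\|x\|/|x|)$ and $\Gamma(x)=x\log r_x$, where $r_x(j)$ is the position of $|x(j)|$ in the decreasing rearrangement of $|x|$, ties being broken by the index.

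Multiplication by $d\in\ell_\infty$ \emph{lifts through} $\Phi$ if there are a linear map $L:\ell_p^0\To\ell_p$ and a constant $M$ with $\|d\Phi(x)-Lx\|\le M\|x\|$ for all $x$. One may equally write $\Phi(dx)$ here, so lifting and extending are the same condition. We write $d^\star$ for the decreasing rearrangement of $|d|$.

\begin{proposition}\label{mult}
For $d\in\ell_\infty$ the following are equivalent:
\begin{itemize}
\item[(a)] multiplication by $d$ lifts through every centralizer on $\ell_p$;
\item[(b)] it lifts through $\Omega$ or through $\Gamma$;
\item[(c)] $\sup_nd_n^\star\log 2n<\infty$.
\end{itemize}
\end{proposition}

\begin{proof}
Clearly (a) implies (b).

(b)$\implies$(c). Let $\Phi$ be $\Omega$ or $\Gamma$, with $L$ and $M$ as above. Since $\Phi(e_j)=0$, we have $\|Le_j\|\le M$. Take a set $I$ with $n\ge2$ elements and let $\e=\sum_{j\in I}\e_je_j$, with random signs. As $\Phi(\e)=\e\Phi(1_I)$, the mean of $\e\,(d\Phi(\e)-L\e)$ is $d\Phi(1_I)-\sum_{j\in I}(Le_j)(j)e_j$. Therefore $\|d\Phi(1_I)\|\le2Mn^{1/p}$. But $\Phi(1_I)$ is supported in $I$ and has norm at least $cn^{1/p}\log n$, with $c>0$ depending only on $p$. So $\min_I|d|\le2M/(c\log n)$, and (c) follows on taking the supremum over $I$.

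(c)$\implies$(a). Subtracting from $\Phi$ the multiplication by the sequence $j\mapsto\Phi(e_j)(j)$, we may assume that $\Phi(e_j)(j)=0$ for all $j$. If $I$ has at most $2^m$ elements, then
\begin{equation}\label{half}
\|1_I\Phi(1_Ix)\|\le2Cm\|1_Ix\|.
\end{equation}
This is clear for $m=0$. For the inductive step, split $I$ into sets $I',I''$ with at most $2^{m-1}$ elements each. The vector $1_I\Phi(1_Ix)$ differs from $1_{I'}\Phi(1_{I'}x)+1_{I''}\Phi(1_{I''}x)$ by at most $2C\|1_Ix\|$ in norm. The two summands are disjointly supported, so their sum has norm at most $2C(m-1)\|1_Ix\|$.

Let $A$ be the supremum in (c). Enumerate the support of $d$ in decreasing order of $|d|$, and let $I_k$ consist of the points whose position lies in $J_k$. Then $|d|\le A2^{-k}$ on $I_k$, and (\ref{half}) applies to $I_k$ with $m=2^{k+1}$. Hence
$$
\|1_{I_k}d\,\Phi(x)\|\le A2^{-k}\big(\|1_{I_k}\Phi(1_{I_k}x)\|+C\|x\|\big)\le AC\big(4\|1_{I_k}x\|+2^{-k}\|x\|\big).
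$$
Taking the $\ell_p$ norm in $k$ gives $\|d\Phi(x)\|\le6AC\|x\|$.
\end{proof}

For $p=2$ this is \cite[Proposition 2]{cg}, apart from a fourth condition, on minimal extensions of $\ell_1$, whose equivalence with (c) is Kalton's \cite[Theorem 8.3]{kaltconv}. The proof in \cite{cg} passes through Kalton's theorem and through a transfer of centralizers between different exponents. That transfer also reaches $p<1$, a range we have not treated.

The Corollary applies to singular numbers of order $(\log n)^{-1}(\log\log n)^{-\beta}$ for every $\beta>1/2$. It does not decide the closing question of \cite{cg}, namely whether the order $1/\log n$ suffices for liftability.

\end{document}
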